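# Generic convergence for almost every almost periodic monotone system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch's generic convergence theorem fails for almost periodically forced monotone systems. We prove that the failure is exceptional. Add a constant input λ to a dissipative, strongly monotone, almost periodic C¹ system. Outside a closed set of λ of Lebesgue measure zero, there are finitely many exponentially stable almost periodic minimal sets, and they attract all but boundedly many points of every strongly ordered curve. This holds for every equation in the hull. No stability, concavity, Diophantine or smallness condition is imposed. The main tool is a Sard theorem for the top Lyapunov exponent, valid for arbitrary ergodic forcing. We give applications to cooperative, parabolic and neutral equations.

## 1. Introduction

In a smooth autonomous strongly monotone system, the generic precompact orbit converges to an equilibrium (Hirsch [6], Smith–Thieme [18]). Under periodic forcing it converges to a periodic orbit (Poláčik–Tereščák [14]; see [22] for the C¹ and measure-theoretic versions). For almost periodic forcing, the best results I know are the following.

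* **Convergence fails in general.** A scalar equation can have bounded solutions but no almost periodic solution (Opial [12]; see also [13]). Shen and Yi [17] showed that generic convergence fails even if almost periodicity is weakened to almost automorphy. Strange non-chaotic attractors occur in smooth scalar families [5].
* **Stable minimal sets are understood.** Linearly stable minimal sets are almost automorphic ([17]; Wang–Yao [21] for C¹ systems). This does not describe typical orbits.
* **Convergence holds under extra hypotheses.** The usual one is uniform stability [7, 10]. Obaya and Villarragut [11] use it to show that omega-limit sets of neutral equations are copies of the base. Another is concavity; see [2].
* **Genericity is known for scalar limit periodic equations.** For these, a bounded solution generically implies a limit periodic one (Alonso–Obaya–Ortega [1]).

We prove generic convergence, without a stability hypothesis, for almost every member of every monotone one-parameter family. The result appears to be new even for scalar quasi-periodic equations.

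The proof has two main steps. First, zero Lyapunov exponents occur only for a null set of parameters (§5). Second, for all but countably many of the remaining parameters, a negative exponent forces uniform attraction (§6).

## 2. Results

Let X be a Banach space ordered by a closed convex cone C with C∩(−C)={0}, and fix e∈int C. Write x≪y if y−x∈int C. A *chain* is a sequence x¹≪…≪x^q. The function

$$m(v)=\max\{t\in\mathbb R: te\le v\}$$

is continuous, monotone and superadditive, and v≫0 exactly when m(v)>0.

Let θ be a homeomorphism of a compact metric space Ω, let I be a nondegenerate compact interval, and let B⊂X be bounded, closed and convex. Consider maps

$$T_\lambda:\Omega\times B\to\Omega\times B,\qquad T_\lambda(\omega,x)=(\theta\omega,f_\lambda(\omega,x)),\qquad\lambda\in I.$$

Write $T_\lambda^n(\omega,x)=(\theta^n\omega,x_n)$. We often omit λ. We assume that there are constants 0≤κ<c₀ and L₀ such that:

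* **(H1)** f is the restriction of a map on I×Ω×X that is differentiable in x. Both f and $D_xf$ are jointly continuous, and $D_xf$ is bounded on I×Ω×B.
* **(H2)** Each $A=D_xf_\lambda(\omega,x)$ with x∈B satisfies AC⊂C, Ae≥c₀e, and ‖Av‖≤κ‖v‖+L₀m(Av) for v∈C.
* **(H3)** On Ω×B, for λ≤λ′, we have $f_{\lambda'}-f_\lambda\ge c_0(\lambda'-\lambda)e$ and $\|f_{\lambda'}-f_\lambda\|\le L_0(\lambda'-\lambda)$.
* **(H4)** There is a compact K⊂B with dist(xₙ,K)→0 for all λ, ω and x.

For semiflows, (H2) follows from the classical hypothesis of compact, strongly positive derivatives. It also holds for a class of neutral equations, whose solution operators are not compact. Both facts are proved in §8.

Let Aⁿ(z) be the derivative of x↦xₙ at z=(ω,x). Every invariant probability measure μ is carried by Ω×K, by (H4). Its top Lyapunov exponent is

$$\chi(\mu)=\lim_{n\to\infty}\frac1n\int\log\|A^n\|\,d\mu .$$

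An ergodic μ is *stable*, *neutral* or *unstable* according as χ(μ) is negative, zero or positive. It lies *over* its marginal on Ω. A *sink* is a compact minimal set on which ‖Aⁿ‖→0 uniformly. Its *basin* is the set of points whose orbits approach it.

**Theorem A (Sard theorem).** *Let P be any ergodic measure for θ. The set of λ for which $T_\lambda$ has a neutral ergodic measure over P has Lebesgue measure zero.*

**Theorem B (generic convergence).** *Suppose θ is minimal and has at most countably many ergodic measures. There is a closed null set E⊂I such that the following hold for every λ∉E.*

1. *There are finitely many sinks. Every ergodic measure with χ≤0 is carried by one of them.*
2. *Each sink is a finite covering space of Ω, and is almost periodic if θ is. Its basin is open, and every orbit in the basin converges exponentially to an orbit in the sink.*
3. *There is q<∞ such that, for every ω, every chain in the fibre over ω has at most q points outside the basins.*

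Minimal almost periodic bases are uniquely ergodic, so Theorem B applies to all of them. For an arbitrary base there is a measurable version. Call an ergodic measure μ a *random cycle* if its conditional measures $\mu_\omega$ are uniform on sets of a fixed finite cardinality.

**Theorem C (arbitrary ergodic forcing).** *Let P be ergodic for θ.*

1. *For almost every λ there are finitely many stable measures over P, and all are random cycles. There is q<∞ such that, for P-almost every ω, all but at most q points of any chain converge exponentially to orbits in these cycles.*
2. *For every λ and P-almost every ω, Lebesgue-almost every point of each segment in B parallel to e has the following property. Either it converges exponentially to a stable random cycle, or all limits of its empirical measures are mixtures of neutral random cycles.*

In §8 we transfer Theorem B to semiflows and obtain the following.

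**Corollary D.** *Let (Ω,ℝ) be a minimal almost periodic flow. Consider one of the following equations, where F and its derivative in the state variable are continuous:*

* *$x'=F(\omega\cdot t,x)+\lambda(1,\dots,1)$ in ℝ^d, with $D_xF$ cooperative and irreducible, and ⟨x,F⟩/|x|→−∞ uniformly as |x|→∞;*
* *$u_t=\Delta u+F(\omega\cdot t,\xi,u)+\lambda$ on a smooth bounded domain with Neumann conditions, with F·sign u→−∞ uniformly as |u|→∞;*
* *the neutral equation of §8.3.*

*Then, outside a closed null set of λ and for every ω, an open dense set of initial data converges exponentially to almost periodic solutions lying in finitely many sinks. In ℝ^d this set has full Lebesgue measure.*

**Corollary E (Massera's theorem for almost every λ).** *Let (Ω,ℝ) be minimal and almost periodic, and let F and $F_x$ be continuous on Ω×ℝ. For almost every λ and every ω, each solution of $x'=F(\omega\cdot t,x)+\lambda$ that is bounded on [0,∞) converges exponentially to an almost periodic solution.*

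**Sharpness and scope.** Every compact null set E occurs as an exceptional set. Choose a continuous, locally integrable ψ:ℝ→[1,∞] that is infinite exactly on E, and let g be the inverse of $s\mapsto\int_0^s\psi$. Then g is C¹, and x′=λ−g(x) has no sink exactly when λ∈E. Finite coverings cannot be replaced by copies of the base, because stable subharmonics exist [20].

Closed compartmental systems, treated in [11], conserve mass and are not dissipative, so our results complement those of [11]. For minimal bases with uncountably many ergodic measures we prove only Theorems A and C.

## 3. Linear estimates

We first narrow the cone, as is done for transfer operators [9]. Call an operator S *L-Harnack* if

$$SC\subset C,\qquad L^{-1}e\le Se\le Le,\qquad \|Sv\|\le L\,m(Sv)\quad(v\in C).$$

This property and (H2) are both preserved by averaging operators.

**Lemma 1.** *After passing to a smaller cone and an equivalent norm, we have ‖v‖=min{t: −te≤v≤te}, and there is L≥2 such that all $D_xf$ are L-Harnack and*

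$$L^{-1}(\lambda'-\lambda)e\le f_{\lambda'}-f_\lambda\le L(\lambda'-\lambda)e\qquad(\lambda\le\lambda').$$

*A chain for the old cone becomes a chain for the new cone after finitely many iterations.*

*Proof.* Let $C_Q=\{v:\|v\|\le Qm(v)\}$, a closed convex cone inside C. Choose Q so large that

$$Q':=\max\{\kappa Q/c_0+L_0,\ L_0/c_0,\ \|e\|\}<Q.$$

For v≫0 we have m(Av)≥c₀m(v), so

$$\frac{\|Av\|}{m(Av)}\le\frac{\kappa}{c_0}\frac{\|v\|}{m(v)}+L_0.\tag{1}$$

Hence $AC_Q\subset C_{Q'}$. The differences in (H3) also lie in $C_{Q'}$. If $u\in C_{Q'}$, then $u-te\in C_Q$ for t=(Q−Q′)m(u)/(Q+‖e‖), and this t is at least a fixed multiple of ‖u‖.

The vector e is interior to $C_Q$, and $te\pm v\in C_Q$ implies ‖te−v‖≤2Qt. So the order-unit norm of $C_Q$ is equivalent to the original norm. This proves the first assertion. For the second, iterate (1) for the averaged derivatives between two orbits, and use L₀/(1−κ/c₀)<Q. ∎

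Until §8 we use the new cone and norm. Put ρ=1−L⁻². If Π is a product of n Harnack operators and Π′ is another such product, then

$$L^{-n}\le\|\Pi\|=\|\Pi e\|\le L^n,\qquad m(\Pi e)\ge\frac{\|\Pi\|}{L},\qquad \frac{\|\Pi'\|\|\Pi\|}{L}\le\|\Pi'\Pi\|\le\|\Pi'\|\|\Pi\|.\tag{2}$$

**Lemma 2.** *The exponent χ is continuous on the compact set of pairs (λ,μ) with μ invariant, and χ(μ) is the average of χ over the ergodic components of μ. If $n_j\to\infty$ and $n_j^{-1}\sum_{i<n_j}\delta_{T^iz_j}\to\mu$, then $n_j^{-1}\log\|A^{n_j}(z_j)\|\to\chi(\mu)$.*

*Proof.* Cut [0,n) into blocks of length k, apply (2), and average over the k possible offsets. This gives, uniformly in λ and z,

$$\frac1n\log\|A^n(z)\|=\frac1{nk}\sum_{i<n}\log\|A^k(T^iz)\|+O\Big(\frac1k+\frac kn\Big).$$

In particular $\chi(\mu)=k^{-1}\int\log\|A^k\|d\mu+O(1/k)$. All the assertions follow. ∎

We repeatedly compare the $T_\lambda$-orbit of z=(ω,x) with the $T_{\lambda+\Delta}$-orbit of (ω,y), where Δ≥0. Their difference wₙ=yₙ−xₙ satisfies

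$$w_{n+1}=S_nw_n+\beta_n,\qquad L^{-1}\Delta e\le\beta_n\le L\Delta e,\tag{3}$$

where $S_n=\int_0^1D_xf_\lambda(\theta^n\omega,x_n+sw_n)\,ds$ is L-Harnack. In particular, the relations wₙ≥0 and wₙ≫0 persist in time.

For each k there is $\eta_k>0$ such that, whenever dist(x,K), ‖y−x‖ and Δ are at most $\eta_k$,

$$\frac12\le\frac{\|S_{j-1}\cdots S_i\|}{\|A^{j-i}(T^iz)\|}\le2\qquad(0\le i\le j\le k).\tag{4}$$

Indeed, these ratios are continuous and equal 1 on the compact set where x=y∈K and Δ=0.

The next lemma is a one-sided form of the classical fact that a Harnack inequality reduces oscillation.

**Lemma 3.** *If w₀≤te with t≥0, and wₙ is not ≫0, then*

$$w_n\le\big(\rho^n t\,\|S_{n-1}\cdots S_0\|+nL^n\Delta\big)e.$$

*Proof.* Put $u_k=S_{k-1}\cdots S_0w_0$ and $v_k=S_{k-1}\cdots S_0e$. By (3), 0≤wₙ−uₙ≤nLⁿΔe. Hence m(uₙ)≤0, and therefore $m(u_k)\le0$ for all k≤n.

Suppose $u_k\le bv_k$ with b≥0 and k<n. Let $p=S_k(bv_k-u_k)=bv_{k+1}-u_{k+1}$. Since $m(u_{k+1})\le0$, we have $\|p\|\ge b\,m(v_{k+1})$. Thus

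$$m(p)\ge\|p\|/L\ge b\|v_{k+1}\|/L^2,$$

which gives $u_{k+1}\le\rho bv_{k+1}$. By induction, uₙ≤ρⁿtvₙ. ∎

**Lemma 4.** *For each χ₀>0 there is δ>0 with the following property. Suppose*

$$\liminf_{n\to\infty} n^{-1}\log\|A^n(\omega,x)\|\ge\chi_0,\tag{5}$$

*and let y≫x and Δ≥0. Then wₙ≥δe on a set of times of lower density at least δ. Consequently, a chain of points satisfying (5) has at most 1+δ⁻²diam B elements, for the new or the original cone.*

*Proof.* Choose k with log(2L)≤kχ₀/2, and put gₙ=log m(wₙ). For n≥1, (3) gives ‖wₙ‖≤L²m(wₙ).

Running yₙ for k steps with parameter λ instead of λ+Δ gives a smaller result. So $w_{n+k}\ge\Pi w_n$, where Π is a product of k operators as in (3) with Δ=0. By (2) and (4), for large n,

$$g_{n+k}-g_n\ge\log\|A^k(T^nz)\|-\log(2L)-2k\log L\cdot\mathbf 1_{\{\|w_n\|>\eta_k\}}.$$

Sum over n<N. The left side is bounded above, while submultiplicativity gives

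$$\sum_{n<N}\log\|A^k(T^nz)\|\ge k\log\|A^N(z)\|-O(1).$$

Thus $\|w_n\|>\eta_k$ with lower density at least χ₀/(4 log L). Take $\delta=\min\{\eta_k/L^2,\ \chi_0/(4\log L)\}$.

For a chain, average the inequality $\sum_i m(x_n^{i+1}-x_n^i)\le\operatorname{diam}B$ over n. Lemma 1 handles the original cone, since (5) persists along orbits. ∎

## 4. Measures with nonpositive exponent

The passage from contraction to atoms in the next proof follows Le Jan [8] and Ruelle–Wilkinson [15]. A point is *generic* for μ if its empirical measures converge to μ.

**Lemma 5.** *Let μ be ergodic over P with χ(μ)≤0, and put $Z_\mu(\omega)=\operatorname{supp}\mu_\omega$.*

1. *The measure μ is a random cycle. Almost surely, f maps $Z_\mu(\omega)$ bijectively onto $Z_\mu(\theta\omega)$, and distinct points of $Z_\mu(\omega)$ are incomparable.*
2. *If μ is stable, there is a measurable $r_\mu\ge0$, positive μ-almost everywhere, with the following property. If y∈B and $\|y-x\|<r_\mu(\omega,x)$, then (ω,x) is a generic point in supp μ and ‖yₙ−xₙ‖→0 exponentially.*

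*Proof.* Since θ is invertible, f(ω,·) sends $\mu_\omega$ to $\mu_{\theta\omega}$. It therefore maps the compact set $Z_\mu(\omega)$ onto $Z_\mu(\theta\omega)$.

The function $(\omega,x)\mapsto\mu_\omega\{u:u\ll x\}$ is nondecreasing along orbits, so it equals a constant a almost everywhere. Suppose a>0. Take a typical (ω,y) and put Y={u:u≪y}. For almost every x∈Y, the subset {u≪x} of Y has the same measure as Y. Hence u≪x for almost every (u,x)∈Y², and by symmetry also x≪u. This is absurd, so a=0. Since the relation ≪ is open, $Z_\mu(\omega)$ contains no strongly ordered pair.

Fix k with $2L\rho^k<1$. If $x,y\in Z_\mu(\omega)$ and $\|w_0\|\le\eta_k$, then (4) and Lemma 3, applied in both orders, give

$$\|w_k\|\le2\rho^k\|A^k(z)\|\,\|w_0\|.$$

By (2), the product of j successive factors is at most $(2L\rho^k)^j\|A^{jk}(z)\|$. For generic z this tends to zero exponentially, by Lemma 2. Let r(z) be $\eta_k$ divided by the supremum of this sequence over j≥0. The estimate can then be iterated, so the images of $Z_\mu(\omega)\cap\mathrm{Ball}(x,r(z))$ have diameters tending to zero.

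Put $g_\varepsilon(\omega,x)=\mu_\omega(\mathrm{Ball}(x,\varepsilon))$. By Poincaré recurrence, for almost every z and every rational ε>0,

$$g_\varepsilon(z)\ge\liminf_n g_\varepsilon(T^nz)\ge\mu_\omega(\mathrm{Ball}(x,r(z)))>0.$$

So $\mu_\omega\{x\}>0$. This mass is nondecreasing along orbits, hence equals a constant 1/N. Thus μ is a random cycle, and f is bijective on its fibres. Two distinct comparable points would have strongly ordered images by the Harnack property. This proves (1).

For (2), choose k with log(2L)+kχ(μ)<0. Repeat the iteration with the estimate $\|w_k\|\le2\|A^k(z)\|\|w_0\|$, which holds for all y∈B with $\|w_0\|\le\eta_k$. Set $r_\mu=0$ except at generic points of supp μ. ∎

Fix a countable dense set K₀⊂K. For a stable μ over P and u∈K₀, put

$$W(\mu,u)=\{\omega:\|u-x\|<r_\mu(\omega,x)\text{ for some }x\in Z_\mu(\omega)\}.$$

Then P(W(μ,u))>0 for some u. If ω∈W(μ,u), the point (ω,u) is generic for μ and has omega-limit set supp μ. For fixed u the sets W(μ,u) are therefore disjoint, so **there are at most countably many stable measures over P** for each λ.

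The next lemma says that a neutral measure has infinite response to the parameter. By Lemma 5, T is invertible modulo μ.

**Lemma 6.** *Let μ be neutral for $T_\lambda$ over P, and let R≥1. There are k, δ>0 and a set G with P(G)≥7/8 such that the following hold whenever ω∈G, $x\in Z_\mu(\omega)$ and 0<Δ<δ.*

*(a) The fibre coordinate of $T^k_{\lambda+\Delta}T_\lambda^{-k}(\omega,x)$ is at least x+RΔe.*

*(b) If y∈B and ‖y−x‖≤RΔ, then $w_k\gg0$.*

*Proof.* We first show that, almost everywhere,

$$H^+(z):=\sum_{j\ge0}\|A^j(z)\|^{-1}=\infty,\qquad H^-(z):=\sum_{j\ge0}\|A^j(T^{-j}z)\|=\infty.$$

Suppose $H^\pm$ is finite on a set of positive measure. On that set, let tₙ be the tail of the series starting at j=n. By (2),

$$t_n\le L\,H^\pm(T^{\pm n}z)\,(t_n-t_{n+1}).$$

The ergodic theorem for the bounded function $1/H^\pm$ shows that tₙ decays exponentially. Hence so do the terms of the series. This is impossible, because $n^{-1}\log\|A^n\|$ and $n^{-1}\log\|A^n\circ T^{-n}\|$ tend to 0 in probability.

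Choose k so that, with probability at least 7/8, every z=(ω,x) with $x\in Z_\mu(\omega)$ satisfies

$$\sum_{j=1}^k\|A^j(z)\|^{-1}>4L^2R,\qquad\sum_{j=0}^{k-1}\|A^j(T^{-j}z)\|>4L^2R.$$

Put $\delta=\eta_k/R$, and solve (3) using (2) and (4). In (a) the initial difference is zero, and the final difference w satisfies

$$m(w)\ge\frac{\Delta}{2L^2}\sum_{j<k}\|A^j(T^{-j}z)\|\ge R\Delta.$$

In (b), the inequality $\|A^{k-j}(T^jz)\|\ge\|A^k(z)\|/\|A^j(z)\|$ gives

$$m(w_k)\ge\Delta\|A^k(z)\|\Big(-2R+\frac1{2L^2}\sum_{j=1}^k\|A^j(z)\|^{-1}\Big)>0.\qquad∎$$

## 5. Proof of Theorem A

For each λ having a neutral measure over P, choose one such measure $\mu_\lambda$, with fibres $Z_\lambda(\omega)$. No measurability in λ is needed. Define the *height*

$$s_\lambda(\omega)=\max\{m(x):x\in Z_\lambda(\omega)\}.$$

We show that the height varies much faster than λ. This leaves room only for a null set of parameters.

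### Step 1: countably many classes

Fix ε∈(0,1/16) with $\rho^{(1-16\varepsilon)/2}L^{16\varepsilon}\le\rho^{1/4}$. Fix also a countable family of random compact subsets of K that is dense for convergence in probability in the Hausdorff distance $d_H$.

For each λ choose successively an integer n, a rational $h\in(0,\eta_n]$ and a member $Z_*$ of this family, so that the following hold outside a set $N_\lambda$ of probability at most ε:

1. $2\rho^n\|A_\lambda^n(\omega,x)\|\le\rho^{n/2}$ for all $x\in Z_\lambda(\omega)$;
2. if $x,x'\in Z_\lambda(\omega)$ and x′≤x+2he, then x′=x;
3. $d_H(Z_\lambda(\omega),Z_*(\omega))\le h/2$.

This is possible by Lemmas 2 and 5. Partition the parameters into countably many classes, each having common data $(n,h,Z_*)$ and diameter at most h. It suffices to prove that each class is null, so fix one class.

By the maximal ergodic inequality for $\theta^{-n}$, the set

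$$G_\lambda=\Big\{\omega:\ \#\{1\le j\le k:\theta^{-jn}\omega\in N_\lambda\}\le8\varepsilon k\ \text{ for all }k\ge1\Big\}$$

has probability at least 7/8.

### Step 2: the height moves fast

**Claim.** *For each λ in the class and each R≥1, there are δ(λ,R)>0 and a set G(λ,R) of probability at least 3/4 with the following property. If λ′ is in the class and 0<Δ=λ′−λ<δ(λ,R), then*

$$|s_{\lambda'}(\omega)-s_\lambda(\omega)|\ge R\Delta\quad\text{for almost every }\omega\in G(\lambda,R)\cap G(\lambda',R).\tag{6}$$

Put

$$C_1=\frac{nL^n}{1-\rho^{1/4}},\qquad C_2=L(C_1+1),\qquad R_1=L(R+C_2).$$

Apply Lemma 6 to $\mu_\lambda$ with R₁ in place of R. Let δ(λ,R) be the resulting δ, and put $G(\lambda,R)=G\cap\theta G_\lambda$.

The set of (ω,x) such that x≪y for some $y\in Z_{\lambda'}(\omega)$ is forward invariant under $T_\lambda$. Its $\mu_\lambda$-measure is therefore 1 or 0.

*Case 1: the measure is 1.* Let $x\in Z_\lambda(\omega)$ realize $s_\lambda(\omega)$. Its k-th preimage lies below a point of $Z_{\lambda'}(\theta^{-k}\omega)$. By monotonicity and Lemma 6(a), $s_{\lambda'}(\omega)\ge s_\lambda(\omega)+R_1\Delta$.

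*Case 2: the measure is 0.* Almost surely, no point of $Z_{\lambda'}$ is ever strongly above a point of $Z_\lambda$. Define the one-sided distance

$$D(\omega)=\min\{t\ge0:\text{every }y\in Z_{\lambda'}(\omega)\text{ satisfies }y\le x+te\text{ for some }x\in Z_\lambda(\omega)\}.$$

Every point of $Z_{\lambda'}(\theta^n\omega)$ is the image of some $y\in Z_{\lambda'}(\omega)$. Choose $x\in Z_\lambda(\omega)$ with y≤x+D(ω)e. Lemma 3 gives

$$D(\theta^n\omega)\le L^nD(\omega)+nL^n\Delta.\tag{7}$$

Suppose in addition that $\omega\notin N_\lambda\cup N_{\lambda'}$. By condition 3, D(ω)≤h, and some $x'\in Z_\lambda(\omega)$ has ‖y−x′‖≤h. Then x′≤x+2he, so x′=x by condition 2. Thus (4) applies to the pair (x,y). Lemma 3 and condition 1 now give

$$D(\theta^n\omega)\le\rho^{n/2}D(\omega)+nL^n\Delta.\tag{8}$$

Let $\omega\in G_\lambda\cap G_{\lambda'}$, and iterate these inequalities along its past. Among the k most recent blocks, at most 16εk require (7) rather than (8). The product of their k multipliers is therefore at most $\rho^{nk/4}$. Since D is bounded, we conclude that

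$$D(\omega)\le C_1\Delta.$$

Now assume θω∈G(λ,R)∩G(λ′,R). Given $y\in Z_{\lambda'}(\omega)$, choose $x\in Z_\lambda(\omega)$ with w₀=y−x≤C₁Δe. Then

$$w_1=v-p,\qquad p=S_0(C_1\Delta e-w_0)\ge0,\qquad0\le v\le C_2\Delta e.$$

If ‖p‖≤R₁Δ, then ‖w₁‖≤R₁Δ. Lemma 6(b) at θω would make a later difference ≫0, which is excluded in Case 2. So ‖p‖>R₁Δ, and the Harnack property gives p≥(R+C₂)Δe. Hence w₁≤−RΔe. Since y was arbitrary,

$$s_{\lambda'}(\theta\omega)\le s_\lambda(\theta\omega)-R\Delta.$$

This proves the claim.

### Step 3: counting

Suppose the class is not null. By countable subadditivity it has a subset Λ of outer measure a>0 such that diam Λ<δ(λ,1) for all λ∈Λ.

Fix R. The sets $\Lambda_j=\{\lambda\in\Lambda:\delta(\lambda,R)>1/j\}$ increase to Λ. Lebesgue outer measure is continuous along increasing unions, so some $\Lambda_j$ has outer measure at least a/2. For 0<t<1/(jR), a maximal t-separated subset F of $\Lambda_j$ has at least a/(4t) elements.

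Each set G(λ,1)∩G(λ,R) has probability at least 1/2. Hence some ω belongs to these sets for at least half of the λ∈F, and avoids the finitely many null sets in (6).

For two such parameters, the heights at ω differ by at least Rt. This follows from (6) with R if |λ−λ′|≤1/j, and from (6) with 1 otherwise. All heights lie in an interval of length diam B, so

$$\frac a{8t}\le1+\frac{\operatorname{diam}B}{Rt}.$$

Letting t→0 and then R→∞ gives a=0, a contradiction. ∎

## 6. Proof of Theorem B

Now θ is minimal. A compact minimal set M satisfies TM=M⊂Ω×K and has nonempty fibres M(ω). The map ω↦M(ω) is upper semicontinuous, so it has a point of continuity [4].

We use the following observation of Shen and Yi [17]:

$$x\le x'\text{ in }M(\omega)\quad\Longrightarrow\quad\liminf_n\|x'_n-x_n\|=0.\tag{9}$$

Otherwise the Harnack property gives x′ₙ≥xₙ+δe for some δ>0 and all large n. By minimality, every point of M then has another point of M at least δe above it. This fails at a maximum of m on M.

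### 6.1 Sinks

The next lemma is of a familiar type [10, 16, 19].

**Lemma 7.** *A minimal set M carrying only stable ergodic measures is a sink. Every sink has the properties in Theorem B(2). An ergodic measure whose support contains a sink is carried by that sink.*

*Proof.* Suppose that for every n there is a point of M with ‖Aⁿ‖>1/4. Lemma 2 then produces an invariant measure on M with χ≥0, a contradiction. So ‖Aⁿ‖≤1/4 on M for some n, and M is a sink.

For any sink, fix such an n and put $r=\eta_n$. By (4),

$$\|y_{jn}-x_{jn}\|\le2^{-j}\|y-x\|\qquad\text{if }x\in M(\omega),\ \|y-x\|\le r.\tag{10}$$

Cover K by finitely many sets of diameter at most r. Since M(ω) is the image of $M(\theta^{-jn}\omega)$ for every j, (10) shows that M(ω) is finite.

Let N be the cardinality of the fibre at a continuity point. Over a neighbourhood U of that point, each fibre is covered by N sets of diameter at most r, and contains N points separated by a fixed s>0. Every backward orbit in Ω visits U infinitely often, so (10) gives #M(ω)≤N for all ω. Every forward orbit visits U, so #M(ω)≥N.

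Thus f is bijective on fibres, and two distinct points of a fibre are at least s apart infinitely often. By (10) they are more than r apart. Together with upper semicontinuity, this makes M an N-fold covering.

The set {(ω,y): dist(y,M(ω))<r} is therefore open, and (10) gives the assertions about the basin. If θ is equicontinuous, two nearby points of M have nearby base points at all times. By induction and uniform continuity of $T^{\pm1}$ on M, they stay on a common local sheet. So T is equicontinuous on M, that is, almost periodic.

Finally, if μ is ergodic and M⊂supp μ, then the basin contains a generic point of μ. Hence μ(M)=1. ∎

### 6.2 Instability along a fixed orbit is rare

**Proposition 8.** *Fix (ω₀,u)∈Ω×B, an ergodic measure P for θ, and χ₀>0. Only finitely many λ have the following property: the omega-limit set of (ω₀,u) under $T_\lambda$ contains a minimal set that carries an ergodic measure over P with χ≥χ₀.*

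*Proof.* Let $\lambda_1<\dots<\lambda_p$ have this property, with minimal sets $M_i$ and measures $\nu_i$. We bound p. Let 2σ be the smallest gap between the $\lambda_i$, and let uₙ(λ) denote the orbit of u. By (3),

$$u_n(\lambda')-u_n(\lambda)\ge L^{-1}(\lambda'-\lambda)e\qquad(n\ge1,\ \lambda'\ge\lambda).$$

*Ordering the minimal sets.* The $T_{\lambda_i}$-orbit accumulates on a point of $M_i$ lying over a continuity point of $M_i(\cdot)$. So for some n≥1 there is a point of $M_i(\theta^n\omega_0)$ within σ/L of $u_n(\lambda_i)$. From then on, its orbit lies below $u_n(\lambda_i+\sigma)$ if i<p, and above $u_n(\lambda_i-\sigma)$ if i>1. Consequently

$$\Gamma=\{(\omega,x^1,\dots,x^p):x^i\in M_i(\omega),\ x^1\le\dots\le x^p\}$$

is nonempty. It is compact, and it is forward invariant under the map that applies $f_{\lambda_i}$ to coordinate i. By minimality it projects onto each $M_i$.

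Choose a point of Γ projecting to a generic point of $\nu_i$, and let $J_i$ be a limit of its empirical measures. Then $J_i$ is invariant and lies over P. After one step the coordinates are strongly ordered, so Lemma 4 gives

$$J_i\{x^{i+1}\ge x^i+\delta e\}\ge\delta\qquad(i<p),\tag{11}$$

where δ depends only on χ₀.

Choose ω with law P. Given ω, choose tuples $\xi_i=(\xi_i^1,\dots,\xi_i^p)$ independently, according to the conditional measures of the $J_i$. Their joint law is invariant, because θ is invertible.

*Non-crossing.* We claim that

$$\text{for }j\ge i+2,\text{ the event }\ \xi_j^j\le\xi_i^{i+1}\ \text{ has probability zero.}\tag{12}$$

On this event, $\xi_j^j\le\xi_i^{i+1}\le\xi_i^j$. The two outer points lie in $M_j(\omega)$, so by (9) their orbits come arbitrarily close. On the other hand, $\xi_i^j-\xi_i^{i+1}\ge2\sigma L^{-1}e$ at all positive times. Therefore $\xi_j^j\gg\xi_i^{i+1}$ at some time. This relation persists, since $\lambda_j>\lambda_{i+1}$. Every orbit starting in the event thus returns to it only finitely often, and Poincaré recurrence proves (12).

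*Packing.* Consider the odd indices i<p for which $\xi_i^{i+1}\ge\xi_i^i+\delta e$. If i<j are two of them and $\|\xi_j^j-\xi_i^i\|\le\delta$, then $\xi_j^j\le\xi_i^{i+1}$. So by (12), the corresponding points $\xi_i^i$ almost surely form a δ-separated subset of K. By (11), their expected number is at least δ⌊p/2⌋. Since K is compact, p is bounded. ∎

### 6.3 Conclusion

Call λ *regular* if every ergodic measure with χ≤0 is carried by a sink. Let E be the set of nonregular parameters.

**E is null.** Let E₁ be the set of λ having a neutral ergodic measure. It is null by Theorem A, since θ has countably many ergodic measures. Let E₂ be the set of λ having a stable measure μ whose support contains a minimal set that carries an unstable measure ν.

Suppose E₂ is uncountable. Then infinitely many of its elements share the base measure P of μ, the base measure of ν, a point u∈K₀ and an integer l such that

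$$P(W(\mu,u))\ge1/l,\qquad\chi(\nu)\ge1/l.$$

Some ω₀ lies in infinitely many of these sets W(μ,u). For the corresponding parameters, the omega-limit set of (ω₀,u) is supp μ. This contradicts Proposition 8, so E₂ is countable.

Let λ∉E₁∪E₂, and let μ be ergodic with χ(μ)≤0. Then μ is stable, and a minimal subset of its support carries only stable measures. By Lemma 7, μ is carried by a sink. Hence E⊂E₁∪E₂.

**Regular parameters satisfy (1)–(3).** Let Y be the complement of the union of the basins. It is closed and forward invariant. Every ergodic measure on Y is unstable. By Lemma 2 and compactness, there is χ₀>0 such that χ≥χ₀ for every invariant measure on Y. Lemma 2 then shows that every point of Y satisfies (5), and Lemma 4 proves (3).

Suppose there are infinitely many sinks. Choose ergodic measures on distinct sinks, converging to a measure μ. Then χ(μ)≤0. The basins are open and disjoint, so each has μ-measure zero. Thus supp μ⊂Y and χ(μ)≥χ₀, a contradiction. This proves (1), and (2) is Lemma 7.

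**E is closed.** Suppose $\lambda_j\in E$ converge to a regular λ. Choose ergodic measures $\mu_j$ with χ≤0 that are not carried by sinks, and pass to a limit μ. Since χ(μ)≤0, the measure μ gives positive mass to some sink M of $T_\lambda$.

Take n as in (10), and let V={(ω,y): dist(y,M(ω))<r′} with r′>0 small. For large j,

$$\mu_j(V)>0,\qquad T^n_{\lambda_j}V\subset V,\qquad\|A^n_{\lambda_j}\|\le\tfrac12\text{ on }V.$$

Hence $\|A^k_{\lambda_j}\|\to0$ uniformly along the orbit of a $\mu_j$-generic point of V, and so uniformly on $\operatorname{supp}\mu_j$. This support contains a sink, which carries $\mu_j$ by Lemma 7. This contradiction completes the proof. ∎

## 7. Proof of Theorem C

Fix λ. Let μ be a stable measure over P and let l≥1. Lusin's theorem gives a compact set $G_{\mu,l}\subset\Omega$ of probability greater than 1−1/l and a number r>0 such that $Z_\mu$ is continuous on $G_{\mu,l}$, and $r_\mu(\omega,x)\ge r$ for $\omega\in G_{\mu,l}$ and $x\in Z_\mu(\omega)$. The set

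$$V=\{(\omega,y):\omega\notin G_{\mu,l}\ \text{ or }\ \operatorname{dist}(y,Z_\mu(\omega))<r\}$$

is open and has μ-measure 1. Its points over $G_{\mu,l}$ converge exponentially to the cycle μ and are generic for μ. The portmanteau theorem therefore yields:

> (∗) Suppose $\nu_j\to\nu\ge a\mu$ with a>1/l, and $\limsup_j\nu_j((\Omega\setminus G_{\mu,l})\times B)\le1/l$. Then for large j, $\nu_j$ gives positive mass to points attracted to μ.

There are countably many stable measures over P. So almost every ω is generic for P and visits every $G_{\mu,l}$ with frequency $P(G_{\mu,l})$. For such ω and any x, apply (∗) to the empirical measures of (ω,x). We obtain the following alternative: either x converges exponentially to a stable cycle, or every limit of its empirical measures has almost no stable components.

**Part 1.** By Theorem A we may assume that there is no neutral measure over P. Suppose ergodic measures $\nu_j$ over P converge to ν with χ(ν)≤0. Then ν≥aμ for some stable μ and some a>0. By (∗), $\nu_j=\mu$ for large j.

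Compactness now shows that there are finitely many stable measures, and that all other ergodic measures over P have χ≥χ₀ for some χ₀>0. By the alternative and Lemma 2, every point not attracted to a stable cycle satisfies (5). Lemma 4 finishes the proof.

**Part 2.** For a segment {x+se: 0≤s≤b}⊂B, the concavity of m and (2) give

$$\int_0^b\|A^n(\omega,x+se)\|\,ds\le L\,m\Big(\int_0^bA^n(\omega,x+se)e\,ds\Big)\le L\operatorname{diam}B.$$

By the Borel–Cantelli lemma, $\limsup n^{-1}\log\|A^n(\omega,x+se)\|\le0$ for almost every s. Every limit ν of the empirical measures of such a point has χ(ν)≤0. If almost no component of ν is stable, then almost all are neutral. They are random cycles by Lemma 5. ∎

## 8. Semiflows and applications

We return to the original cone.

### 8.1 Continuous time

Let $\Phi_t(\omega,x)=(\omega\cdot t,u_\lambda(t,\omega,x))$ be a family of skew-product semiflows on Ω×X preserving ≪. Only times t≥τ₀ will be used. Assume that:

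* u is continuous, and Lipschitz in x∈B locally uniformly in t;
* B absorbs bounded sets, uniformly in ω and λ∈I;
* every time-τ map with τ≥τ₀ satisfies (H1)–(H4) on B.

**Proposition 9.** *If the base flow is minimal and has at most countably many ergodic measures, then Theorem B holds for Φ on all of Ω×X.*

*Proof.* An ergodic measure of the flow is ergodic for the time-τ map for all but countably many τ, because the flow has countably many eigenvalues. Choose τ>τ₀ that works for all the ergodic measures.

If ν is ergodic for the time-τ base map, then its average over [0,τ] is ergodic for the flow, and hence for the time-τ map. By extremality, this average equals ν. So the time-τ map has the same ergodic measures as the flow. They all have full support, so this map is minimal.

Apply Theorem B to $\Phi_\tau$, and let M be a sink. For t near τ, $\Phi_tM$ is a $\Phi_\tau$-minimal set in the basin of M, so it equals M. It follows that $\Phi_tM=M$ for all large t, and hence for all t. The remaining assertions follow from absorption, preservation of ≪, and the Lipschitz bound. ∎

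In each fibre, the complement of the basins is closed and meets every line parallel to e in at most q points. It is therefore nowhere dense, and it is Lebesgue null in finite dimension.

### 8.2 Compact, strongly positive derivatives

Let 𝒜 be a norm-compact family of compact operators mapping C∖{0} into int C. We claim that the products A′A, with A,A′∈𝒜, satisfy (H2).

Put c₀=min m(A′Ae)>0 and κ=c₀/2. If no L₀ works, there are unit vectors $v_j\in C$ and operators in 𝒜 with

$$\|A_j'A_jv_j\|>\kappa+j\,m(A_j'A_jv_j).$$

Along a subsequence, $A_j'\to A'$ and $A_jv_j\to v\in C$. Then ‖A′v‖≥κ and m(A′v)=0, contradicting strong positivity.

The cooperative and parabolic equations of Corollary D have compact absorbing sets, uniformly for λ∈I. In the parabolic case we work in the space of continuous functions. Let B be the closed convex hull of an absorbing set, which is compact.

By the standard comparison and smoothing properties (see [3, 17]), the solution maps are C¹ with compact, strongly positive derivatives. Writing the time-τ map as a composition of two time-τ/2 maps gives (H2). The difference of two solutions with the same initial value solves a linear cooperative equation with constant forcing λ′−λ, which gives (H3) after decreasing c₀ and κ if necessary. The argument above allows any κ>0. So Proposition 9 applies.

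### 8.3 Neutral equations with a nonautonomous D-operator

Consider

$$\frac d{dt}\big[z(t)-c(\omega\cdot t)z(t-\alpha)\big]=F(\omega\cdot t,z_t)+\lambda,\qquad z_t\in C[-r-\alpha,0],$$

where r,α>0 and $c:\Omega\to(0,\bar c]$ is continuous. Assume that F and $D_zF$ are continuous and bounded on bounded sets. Assume also that solutions are uniformly bounded and uniformly ultimately bounded for λ in compact sets.

Put $\hat v(s)=v(s)-c(\omega\cdot s)v(s-\alpha)$ and fix a>0. Write $v\succeq_\omega0$ if v≥0 and $e^{as}\hat v(s)$ is nonnegative and nondecreasing on [−r,0]. This is the finite-delay form of the transformed exponential order of [11]. Assume that, for some ε>0,

$$D_zF(\omega,z)v+a\hat v(0)\ge\varepsilon\hat v(0)\quad(v\succeq_\omega0),\qquad\bar c\,e^{a\alpha}<1.\tag{13}$$

The first condition is a strict form of (F4) in [11]. An example is $F=-b\hat z(0)+g(\omega,z(-r))$, with 0<b<a and g bounded, C¹ and nondecreasing in its second variable. Such equations can have many stable and unstable solutions.

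Use the coordinates $\zeta(s)=c(\omega\cdot(-r))^{-s/\alpha}v(s-r)$ on [−α,0] and $y=\hat v$ on [−r,0]. They give the fixed phase space and cone

$$X=\{(\zeta,y)\in C[-\alpha,0]\times C^1[-r,0]:\zeta(0)-\zeta(-\alpha)=y(-r)\},$$

$$C=\{\zeta\ge0,\ y\ge0,\ y'+ay\ge0\}.$$

The point (2+s/α, 1) is interior to C and serves as order unit. Every solution lies in X for t≥r, and (H1) follows from the integral equation. Let B be a large absorbing ball. Below, the constants $C_i>0$ do not depend on τ.

*Positivity.* Let v solve the variational equation along an orbit starting in B, with v₀∈C. As long as $v_t\succeq0$, (13) gives $\hat v'+a\hat v\ge\varepsilon\hat v$. If $\hat v(0)>0$, the right side stays positive. By continuity, the relation $v_t\succeq0$ therefore extends beyond any time up to which it holds. The case $\hat v(0)=0$ follows by approximation. The same argument shows that ≪ is preserved.

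*Condition (H2).* Put σ=τ−r−α. Since $e^{at}\hat v(t)$ is nondecreasing and $v\ge\hat v$,

$$m(v_\tau)\ge C_1\hat v(\sigma)\ge C_1e^{-a\tau}\hat v(0).$$

Now iterate $v(t)=\hat v(t)+c(\omega\cdot t)v(t-\alpha)$, using $\hat v(t)\le e^{a(\sigma-t)}\hat v(\sigma)$ for t≤σ. The resulting geometric series converges by (13). Gronwall's inequality on [σ,τ] then gives

$$\|v_\tau\|_X\le C_2\|v_\sigma\|_\infty\le C_3\big(\hat v(\sigma)+\bar c^{\,\tau/\alpha}\|v_0\|_X\big).$$

Thus (H2) holds for large τ, with $\kappa=C_3\bar c^{\,\tau/\alpha}$ and $c_0=C_1e^{-a\tau}$.

*Conditions (H3) and (H4).* The difference of two solutions with the same initial value satisfies $\hat v'+a\hat v\ge\lambda'-\lambda$. For large τ this gives a lower bound in (H3) that does not depend on τ, and Gronwall's inequality gives the upper bound.

Along any solution, $\hat z$ is eventually Lipschitz with a uniform constant. The same iteration shows that $z_t$ approaches a fixed compact set of continuous functions. The time-r map is continuous from C[−r−α,0] to X, so (H4) follows.

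Proposition 9 applies, and Corollary D is proved. ∎

### 8.4 Proof of Corollary E

The function y(t)=−x(−t) solves y′=F(ω·(−t),−y)+λ, an equation of the same form. For each integer k, modify both equations outside [−k,k] to make them dissipative. Almost every λ is regular for all of these countably many equations.

Fix such a λ, and let M be a minimal set in the omega-limit set of a bounded solution. Take an ergodic measure on M. If its exponent is nonpositive, then M is a sink, and the solution converges exponentially to an almost periodic solution in M.

If the exponent is positive, then M is an almost periodic sink in reversed time. The solution comes arbitrarily close to M at arbitrarily late times. Applying (10) backwards from those times shows that its initial point lies in M. So the solution is itself almost periodic. ∎

## References

1. A. I. Alonso, R. Obaya, R. Ortega, Differential equations with limit-periodic forcings, *Proc. Amer. Math. Soc.* 131 (2003), 851–857.
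2. V. Anagnostopoulou, T. Jäger, Nonautonomous saddle-node bifurcations: random and deterministic forcing, arXiv:1105.5094.
3. M. W. Hirsch, H. L. Smith, Monotone dynamical systems, in *Handbook of Differential Equations: Ordinary Differential Equations*, vol. II, Elsevier, 2005.
4. M. K. Fort, Points of continuity of semi-continuous functions, *Publ. Math. Debrecen* 2 (1951).
5. G. Fuhrmann, Non-smooth saddle-node bifurcations III: strange attractors in continuous time, arXiv:1512.08763.
6. M. W. Hirsch, Stability and convergence in strongly monotone dynamical systems, *J. Reine Angew. Math.* 383 (1988).
7. J. Jiang, X.-Q. Zhao, Convergence in monotone and uniformly stable skew-product semiflows with applications, *J. Reine Angew. Math.* 589 (2005).
8. Y. Le Jan, Équilibre statistique pour les produits de difféomorphismes aléatoires indépendants, *Ann. Inst. H. Poincaré Probab. Statist.* 23 (1987).
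9. C. Liverani, Decay of correlations, *Ann. of Math.* 142 (1995).
10. S. Novo, R. Obaya, A. M. Sanz, Stability and extensibility results for abstract skew-product semiflows, *J. Differential Equations* 235 (2007).
11. R. Obaya, V. M. Villarragut, Exponential ordering for neutral functional differential equations with non-autonomous linear D-operator, *J. Dynam. Differential Equations* 23 (2011), 695–725.
12. Z. Opial, Sur une équation différentielle presque-périodique sans solution presque-périodique, *Bull. Acad. Polon. Sci.* 9 (1961).
13. R. Ortega, M. Tarallo, Massera's theorem for quasi-periodic differential equations, *Topol. Methods Nonlinear Anal.* 19 (2002), 39–61.
14. P. Poláčik, I. Tereščák, Convergence to cycles as a typical asymptotic behavior in smooth strongly monotone discrete-time dynamical systems, *Arch. Rational Mech. Anal.* 116 (1992).
15. D. Ruelle, A. Wilkinson, Absolutely singular dynamical foliations, *Comm. Math. Phys.* 219 (2001).
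16. R. J. Sacker, G. R. Sell, Lifting properties in skew-product flows with applications to differential equations, *Mem. Amer. Math. Soc.* 11 (1977), no. 190.
17. W. Shen, Y. Yi, Almost automorphic and almost periodic dynamics in skew-product semiflows, *Mem. Amer. Math. Soc.* 136 (1998), no. 647.
18. H. L. Smith, H. R. Thieme, Convergence for strongly order-preserving semiflows, *SIAM J. Math. Anal.* 22 (1991).
19. R. Sturman, J. Stark, Semi-uniform ergodic theorems and applications to forced systems, *Nonlinearity* 13 (2000), 113–143.
20. P. Takáč, Linearly stable subharmonic orbits in strongly monotone time-periodic dynamical systems, *Proc. Amer. Math. Soc.* 115 (1992).
21. Y. Wang, J. Yao, Almost automorphy of minimal sets for C¹-smooth strongly monotone skew-product semiflows on Banach spaces, arXiv:2101.00568.
22. Y. Wang, J. Yao, Y. Zhang, Prevalent behavior of smooth strongly monotone discrete-time dynamical systems, arXiv:2103.04746.
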